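\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\up}[1]{\langle #1\rangle}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\fin}{\nolinebreak\hspace{\stretch{1}}$\lhd$}

\begin{document}

\title{\Large{A SHORT PROOF OF CONVERGENCE AND MULTIPLE RECURRENCE FOR COMMUTING ACTIONS OF AN AMENABLE GROUP}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_1,\ldots,T_d$ be commuting probability-preserving actions of a countable amenable group with a left F\o lner sequence $(F_n)_n$. Austin showed that the averages
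\[\frac{1}{|F_n|}\sum_{g \in F_n}\prod_{i=1}^d (f_i\circ T_1^g\cdots T_i^g)\]
converge in norm and satisfy multiple recurrence. We give a short, self-contained proof of both assertions. One extension, written down from a parametrization of the corners in $G^d$, replaces sated extensions, Host--Kra self-joinings and the van der Corput estimate. The Lebesgue Density Theorem replaces the induction behind the infinitary removal lemma.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a countable amenable group $G$ and a left F\o lner sequence $(F_n)_n$ in it. Suppose that $T_1,\ldots,T_d$ are measure-preserving actions of $G$ on a probability space $(X,\mu)$, and that $T_i^g$ commutes with $T_j^h$ for all $g,h\in G$ whenever $i\neq j$. For $f_1,\ldots,f_d\in L^\infty(\mu)$, put
\begin{equation}\label{eq:Lambda}
\Lambda_n(f_1,\ldots,f_d) := \frac{1}{|F_n|}\sum_{g \in F_n}\prod_{i=1}^d(f_i\circ T_1^g\cdots T_i^g).
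\end{equation}
These averages go back to Bergelson, McCutcheon and Zhang~\cite{BMZ97}, who treated two actions. We reprove the two main results of Austin's paper~\cite{Aus16}, which settled the general case.

\begin{thmA}
For all $f_1,\ldots,f_d\in L^\infty(\mu)$, the sequence $\Lambda_n(f_1,\ldots,f_d)$ has a limit in $L^2(\mu)$. This limit is the same for all left F\o lner sequences.
\end{thmA}

\begin{thmB}
Every measurable set $A$ with $\mu(A)>0$ satisfies
\[\lim_{n\to\infty}\frac{1}{|F_n|}\sum_{g \in F_n}\mu\Big(\bigcap_{i=1}^d (T_1^g\cdots T_i^g)^{-1}A\Big) > 0.\]
\end{thmB}

Each summand is at most $1$, so the elements $g$ whose summand is positive form a set of positive lower density along $(F_n)_n$. The Szemer\'edi-type theorem for dense subsets of $G^d$ follows by the usual correspondence principle, as in~\cite{BMZ97,Aus16}.

For $G=\mathbb{Z}$, Theorem B is due to Furstenberg and Katznelson~\cite{FK78} and Theorem A to Tao~\cite{Tao08}. Zorin-Kranich~\cite{ZK16} obtained Theorem A for amenable groups by the method of Walsh~\cite{Wal12}. We know of no proof of Theorem B in general other than the one in~\cite{Aus16}. That proof develops a relative co-induction of actions, produces sated extensions by an energy increment, and bounds the averages using a tower of Host--Kra self-joinings and repeated van der Corput estimates. Several further inductions establish relative independence among $\sigma$-algebras of invariant sets. The conclusion is then drawn from an infinitary removal lemma, which is quoted from~\cite{Aus10b} and has a long inductive proof of its own.

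The proof below needs only one construction, Proposition~\ref{prop:ext}. We attach a corner to each point of $G^d$, record the system at the vertices of that corner, and average over a F\o lner set. In the resulting extension, a non-conventional average becomes an ordinary integral against a product of invariant functions. The construction depends on a set $e\subseteq\{1,\ldots,d\}$. The case $e=\{d\}$ gives Theorem A. Cycling through all $e$ gives, in a single statement, all the relative independence needed for Theorem B. That independence allows us to code the problem by subsets of a Euclidean cube, where it is enough to find a common density point. Nothing beyond standard measure theory is assumed.

Several ideas are borrowed. The plan for Theorem B (extend the system, describe its limit coupling, apply a removal principle) is Austin's~\cite{Aus10a,Aus16}, building on Tao~\cite{Tao07}. So is the device of iterating an explicit extension and passing to the inverse limit~\cite{Aus09}. Our projection argument for Theorem A is close to the one in~\cite{Aus15}, and enlarging $X$ by a large box in the acting group goes back to~\cite{Tao08,Tow09}. Lemma~\ref{lem:corner} adapts the change of variables that turns corners over a finite group into simplices of a hypergraph; see~\cite{BT14} and~\cite[Section 1]{ZK17}, where it is noted that the finite argument does not readily extend to general F\o lner sequences. Deducing removal from density points is an idea of Elek and Szegedy~\cite{ES12}, who work with ultraproducts of finite hypergraphs. We reach the cube by the conditional quantile transform of statistics~\cite{Ros52,Rus09}. The contributions here are the extension of Proposition~\ref{prop:ext}, for every $e$ and without commutativity of $G$, and the observation that its output is exactly what this transform requires.

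A closing remark, which is not needed for either theorem, shows that the limit in Theorem B is bounded below in terms of $d$ and $\mu(A)$ alone.

\section{Actions, corners and extensions}

\subsection{Preliminaries}

Write $[a;b]:=\{a,\ldots,b\}$, $[d]:=[1;d]$ and $\Gamma:=G^d$. The actions $T_i$ combine into the $\Gamma$-action $T^z:=T_1^{z_1}\cdots T_d^{z_d}$. We abbreviate $T_{[1;j]}^g:=T_1^g\cdots T_j^g$, which is the identity for $j=0$. For a compact metric space $K$, the \textbf{shift} is the action of $\Gamma$ on $K^\Gamma$ given by $(R^h\omega)(z):=\omega(zh)$.

A \textbf{system} $\bfX=(X,\mu,T)$ is a compact metric space with an action of $\Gamma$ by homeomorphisms and an invariant Borel probability measure. It is enough to prove both theorems for systems and real-valued functions. Indeed, by multilinearity we may assume that the $f_i$ take values in $[-1,1]$. The map $x\mapsto (f_i(T^zx))_{i,z}$ then carries $\mu$ to a shift-invariant measure on $([-1,1]^d)^\Gamma$, and the $f_i$ are lifts of coordinate functions.

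An \textbf{extension} of $\bfX$ is a system $\bfY=(Y,\nu,S)$ together with a continuous equivariant map $Y\to X$ that sends $\nu$ to $\mu$. We regard functions on $X$ as functions on $Y$. The conditional expectation $\sfE(\,\cdot\,|\,X):L^2(\nu)\to L^2(\mu)$ commutes with the action of $\Gamma$. Invariance of a function or set always means invariance up to null sets.

A \textbf{Reiter sequence} on $G$ is a sequence of finitely supported probability measures $m_n$ such that $\sum_g|m_n(hg)-m_n(g)|\to 0$ for each $h\in G$. The uniform measures on the sets $F_n$ are an example. If $(m_n)_n$ is Reiter, then $(m_n^{\otimes d})_n$ is Reiter on $\Gamma$. So is $(m_n\ast\rho_n)_n$ on $G$, for any finitely supported probability measures $\rho_n$, because convolution with $\rho_n$ is a contraction of $\ell^1(G)$. From now on $(m_n)_n$ is an arbitrary Reiter sequence, and $\Lambda_n$ is defined as in~\eqref{eq:Lambda} with $g$ averaged according to $m_n$.

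\subsection{Subgroups and corners}

For $z\in\Gamma$ we use the convention $z_0=z_{d+1}=1_G$. For nonempty $e\subseteq[0;d]$, define the subgroup
\[L_e:=\{h\in\Gamma \mid h_k=h_{k+1}\ \text{for all}\ k\in[0;d]\setminus e\}.\]
These subgroups increase with $e$. Each $L_{\{i\}}$ is trivial, and for $i<j$ the group $L_{\{i,j\}}$ acts by the transformations $T_{i+1}^g\cdots T_j^g$. Hence
\begin{equation}\label{eq:slide}
f\circ T_{[1;i]}^g=f\circ T_{[1;j]}^g \quad\text{if $f$ is $L_e$-invariant and $i,j\in e$.}
\end{equation}

The next lemma attaches to each $z\in\Gamma$ a corner with vertices $p_0(z),\ldots,p_d(z)$ and side $s(z)$. For instance, when $d=2$ and $e=\{2\}$, the vertices are $(z_2^{-1}z_1,1_G)$, $(z_1,1_G)$ and $(z_1,z_2)$, and the side is $z_2$.

\begin{lem}\label{lem:corner}
Let $\emptyset\neq e\subseteq[d]$ and $i:=\min e$. There are maps $s:\Gamma\to G$ and $p_0,\ldots,p_d:\Gamma\to\Gamma$ such that, for all $z\in\Gamma$ and $j\in[0;d]$:
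\begin{enumerate}
\item[(1)] $T^{p_j(z)}=T_{[1;j]}^{s(z)}\,T^{p_0(z)}$ in every system;
\item[(2)] $p_j(hz)=p_j(z)$ for all $h\in L_{e\cup\{j\}}$;
\item[(3)] $p_i(z)\in L_ez$;
\item[(4)] the measures $m_n^e:=s_\ast(m_n^{\otimes d})$ form a Reiter sequence, and $m_n^{\{d\}}=m_n$.
\end{enumerate}
\end{lem}

\begin{proof}
For $k\in[0;d]$, let $y_k:=z_k^{-1}z_{k+1}$ if $k\notin e$, and $y_k:=1_G$ if $k\in e$. Set
\[s(z):=y_0y_1\cdots y_d,\qquad
p_j(z)_k:=\begin{cases} y_0\cdots y_{k-1} & \text{if } k\leq j,\\ (y_k\cdots y_d)^{-1} & \text{if } k>j.\end{cases}\]
For $k=0$ and $k=d+1$ the products are empty, in agreement with our convention.

Part (1) holds because $s(z)(y_k\cdots y_d)^{-1}=y_0\cdots y_{k-1}$.

For (2), replacing $z$ by $hz$ changes no $y_k$ with $k\neq j$, and $y_j$ does not occur in the formula for $p_j$.

For (3), let $w:=p_i(z)$. Then $w_k^{-1}w_{k+1}=y_k$ for every $k\neq i$. When $k\notin e$, this rearranges to $w_{k+1}z_{k+1}^{-1}=w_kz_k^{-1}$. So $wz^{-1}\in L_e$.

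For (4), the product $y_0\cdots y_i$ telescopes to $z_i$, so $s(z)=z_i\cdot y_{i+1}\cdots y_d$. Here $i\geq 1$, and $y_{i+1}\cdots y_d$ depends only on $z_{i+1},\ldots,z_d$. Therefore $m_n^e=m_n\ast\rho_n$ for some $\rho_n$. If $i=d$, then $s(z)=z_d$.
\end{proof}

\subsection{The corner extension}

We shall use the following proposition twice: with $K=[-1,1]$ for Theorem A, and with $K=X$ for Theorem B.

\begin{prop}\label{prop:ext}
Let $\bfX$ be a system, $\emptyset\neq e\subseteq[d]$, $i:=\min e$ and $J\subseteq[0;d]\setminus e$. Let $K$ be a compact metric space, and let $\varphi_{j,n}:X\to K$ be Borel maps for $j\in J$ and $n\geq 1$. Then there are an extension $\bfY=(Y,\nu,S)$ of $\bfX$, an $L_{e\cup\{j\}}$-invariant Borel map $u_j:Y\to K$ for each $j\in J$, and a subsequence of values of $n$ along which
\begin{multline}\label{eq:ext}
\sum_{g}m_n^e(g)\int_X (f\circ T_{[1;i]}^g)\prod_{j\in J}(\psi_j\circ\varphi_{j,n}\circ T_{[1;j]}^g)\,\d\mu\\
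\longrightarrow\ \int_Y f\prod_{j\in J}(\psi_j\circ u_j)\,\d\nu
\end{multline}
for all $L_e$-invariant $f\in L^2(\mu)$ and all $\psi_j\in C(K)$.
\end{prop}

\begin{proof}
Let $Y:=X\times(K^\Gamma)^J$, with $S$ acting by $T$ on $X$ and by the shift on each copy of $K^\Gamma$. Let $u_j$ evaluate the $j$th copy at the identity of $\Gamma$. Define $\iota_n:X\to Y$ by
\[\iota_n(x):=\big(x,(\omega_j)_{j\in J}\big),\quad\text{where}\quad \omega_j(z):=\varphi_{j,n}(T^{p_j(z)}x).\]
Thus $u_j(S^z\iota_n(x))=\varphi_{j,n}(T^{p_j(z)}x)$. Pass to a subsequence along which the measures
\[\nu_n:=\sum_{z\in\Gamma}m_n^{\otimes d}(z)\,(S^z\circ\iota_n)_\ast\mu\]
converge weakly, and call the limit $\nu$.

The Reiter property makes $\nu$ invariant. Every $\nu_n$ has marginal $\mu$ on $X$, so $\bfY$ is an extension of $\bfX$. If $h\in L_{e\cup\{j\}}$, then the closed set $\{u_j\circ S^h=u_j\}$ has full measure under every $\nu_n$ by Lemma~\ref{lem:corner}(2), and hence under $\nu$.

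By Lemma~\ref{lem:corner}(3), an $L_e$-invariant function $f$ satisfies $f\circ T^z=f\circ T^{p_i(z)}$. So
\begin{multline*}
\int_Y f\prod_{j\in J}(\psi_j\circ u_j)\,\d\nu_n\\
=\sum_z m_n^{\otimes d}(z)\int_X (f\circ T^{p_i(z)})\prod_{j\in J}(\psi_j\circ\varphi_{j,n}\circ T^{p_j(z)})\,\d\mu.
\end{multline*}
By Lemma~\ref{lem:corner}(1) and the $T^{p_0(z)}$-invariance of $\mu$, this is the left-hand side of~\eqref{eq:ext}. Finally, the integral against $\nu_n$ tends to the integral against $\nu$ for every continuous $f$. The same follows for every $f\in L^2(\mu)$ by approximation, since all these measures have marginal $\mu$ on $X$.
\end{proof}

\section{Proof of convergence}

\begin{proof}[Proof of Theorem A]
We prove convergence along every Reiter sequence. Interleaving two such sequences then shows that they give the same limit.

We use induction on $d$, starting from the trivial case $d=0$, in which the product is empty. Let $d\geq1$, fix Borel functions $f_1,\ldots,f_{d-1}:X\to[-1,1]$, and put
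\[M_nf:=\Lambda_n(f_1,\ldots,f_{d-1},f)\quad\text{for}\ f\in L^2(\mu).\]
Since $\|M_nf\|_1\leq\|f\|_2$, the functions $f$ for which $M_nf$ converges in $L^1(\mu)$ form a closed subspace $V\leq L^2(\mu)$. A uniformly bounded sequence that converges in $L^1$ also converges in $L^2$, so it suffices to show that $V^\perp=\{0\}$.

\vspace{7pt}

\emph{Step 1.}\quad Let $\bfY$ be any extension of $\bfX$, and let $u_j\in L^\infty(\nu)$ be $L_{\{j,d\}}$-invariant for each $j\in[0;d-1]$. By~\eqref{eq:slide}, we have $u_j\circ S_{[1;d]}^g=u_j\circ S_{[1;j]}^g$. Therefore
\begin{align*}
M_n\sfE(u_0\cdots u_{d-1}\,|\,X)
&=\sfE\big(\Lambda_n(f_1,\ldots,f_{d-1},u_0\cdots u_{d-1})\,\big|\,X\big)\\
&=\sfE\big(u_0\cdot\Lambda_n(f_1u_1,\ldots,f_{d-1}u_{d-1})\,\big|\,X\big),
\end{align*}
where the averages on the right are formed in $\bfY$. The last of them involves only $d-1$ actions, so it converges by the inductive hypothesis. Hence $\sfE(u_0\cdots u_{d-1}\,|\,X)\in V$.

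\vspace{7pt}

\emph{Step 2.}\quad Let $f\in V^\perp$, and choose a subsequence of $(m_n)_n$ along which $\|M_nf\|_1$ tends to its upper limit. Apply Proposition~\ref{prop:ext} to this Reiter sequence, with $e=\{d\}$, $J=[0;d-1]$, $K=[-1,1]$ and
\[\varphi_{0,n}:=\mathrm{sign}(M_nf),\qquad \varphi_{j,n}:=f_j\quad(1\leq j\leq d-1).\]
Since $L_{\{d\}}$ is trivial, \eqref{eq:ext} applies to $f$. If every $\psi_j$ is the identity, then its left-hand side is $\|M_nf\|_1$. So Step 1 gives
\[\limsup_{n\to\infty}\|M_nf\|_1=\int_X f\cdot\sfE(u_0\cdots u_{d-1}\,|\,X)\,\d\mu=0.\]
Thus $f$ belongs to $V$ as well as $V^\perp$, and so $f=0$.
\end{proof}

\section{Proof of multiple recurrence}

Given a system $\bfX$, consider the law of $(T_{[1;1]}^gx,\ldots,T_{[1;d]}^gx)$ when $(g,x)$ has law $m_n\otimes\mu$. Let $\lambda$ be a weak limit point of these measures on $X^d$. All its marginals equal $\mu$, and Theorem A gives
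\begin{equation}\label{eq:lambda}
\int_{X^d}\prod_{i=1}^d f_i(x_i)\,\d\lambda=\lim_{n\to\infty}\int_X\Lambda_n(f_1,\ldots,f_d)\,\d\mu
\end{equation}
for continuous $f_i$. Approximation in $L^1(\mu)$ extends this to all $f_i\in L^\infty(\mu)$. The right-hand side is the same for every Reiter sequence, and is unchanged if the $f_i$ are lifted to an extension. We call $\lambda$ the \textbf{limit coupling} of $\bfX$. The limit in Theorem B is $\lambda(A^d)$.

We first state the removal principle that will show this to be positive. Let $\E$ be the family of nonempty subsets of $[d]$. For $i\in[d]$ and $e\in\E$, put
\[\up{i}:=\{a\in\E\mid i\in a\}\quad\text{and}\quad e^+:=\{a\in\E\mid a\supsetneq e\}.\]
If $\xi=(\xi_e)_{e\in\E}$ and $\mathcal{A}\subseteq\E$, then $\xi_{\mathcal{A}}$ stands for $(\xi_a)_{a\in\mathcal{A}}$.

\begin{prop}\label{prop:removal}
Let $P$ and $Q$ be two laws for a random element $\xi$ of $[0,1]^\E$. Assume that
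\begin{itemize}
\item[i)] for each $i\in[d]$, the tuple $\xi_{\up{i}}$ has the same law under $P$ and $Q$;
\item[ii)] under $P$, each $\xi_e$ is conditionally independent of $(\xi_a)_{a\not\subseteq e}$ given $\xi_{e^+}$.
\end{itemize}
Then, for any Borel sets $B_i\subseteq[0,1]^{\up{i}}$,
\[Q\big(\xi_{\up{i}}\in B_i\ \text{for all}\ i\big)>0\quad\Longrightarrow\quad P\big(\xi_{\up{i}}\in B_i\ \text{for all}\ i\big)>0.\]
\end{prop}

The variables $\xi_e$ will come from invariant sets. For $e\in\E$, let $\Phi^e$ be the $\sigma$-algebra of $L_e$-invariant Borel subsets of $X$. Let
\[\Psi^e:=\bigvee_{a\in e^+}\Phi^a\ \subseteq\ \Phi^e,\]
with $\Psi^{[d]}$ trivial. If $f$ is bounded and $\Phi^e$-measurable, then
\begin{equation}\label{eq:diag}
f(x_i)=f(x_j)\quad\text{$\lambda$-a.e., for all}\ i,j\in e.
\end{equation}
To see this, expand $\int(f(x_i)-f(x_j))^2\,\d\lambda$ and use~\eqref{eq:lambda} and~\eqref{eq:slide}.

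\begin{thm}\label{thm:struct}
Every system has an extension $\bfX=(X,\mu,T)$ whose limit coupling $\lambda$ has the following property. If $e\in\E$, $i=\min e$, and $f$ is a bounded $\Phi^e$-measurable function on $X$, then
\begin{equation}\label{eq:struct}
\sfE_\lambda\big(f(x_i)\,\big|\,(x_j)_{j\in[d]\setminus e}\big)=\sfE_\mu(f\,|\,\Psi^e)(x_i).
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem B from Proposition~\ref{prop:removal} and Theorem~\ref{thm:struct}]
After lifting $A$ to an extension, we may assume~\eqref{eq:struct}. For each $e\in\E$, choose a $\Phi^e$-measurable function $\chi_e:X\to[0,1]$ that generates $\Phi^e$ modulo null sets. For example, take $\sum_{k\geq1}3^{-k}1_{A_k}$ for a sequence $(A_k)_k$ that is dense in the measure algebra of $\Phi^e$. Let $Q$ be the law of $(\chi_e(x))_e$ under $\mu$, and let $P$ be the law of
\[\xi:=\big(\chi_e(x_{\min e})\big)_{e\in\E}\quad\text{under}\ \lambda.\]

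By~\eqref{eq:diag}, we have $\xi_e=\chi_e(x_j)$ almost surely for every $j\in e$. In particular $\xi_{\up{i}}=(\chi_e(x_i))_{e\ni i}$, which gives condition (i). It also follows that
\[\sigma(\xi_{e^+})\ \subseteq\ \sigma\big((\xi_a)_{a\not\subseteq e}\big)\ \subseteq\ \sigma\big((x_j)_{j\in[d]\setminus e}\big)\]
modulo $\lambda$-null sets. By~\eqref{eq:struct}, the conditional expectation of any bounded function of $\xi_e$ on the largest of these $\sigma$-algebras is measurable with respect to the smallest. This gives condition (ii).

Since $\Phi^{\{i\}}$ is the whole Borel $\sigma$-algebra, there are Borel sets $B_i$ such that $A$ agrees $\mu$-a.e.\ with $\{x\mid(\chi_e(x))_{e\ni i}\in B_i\}$ for each $i$. The event in Proposition~\ref{prop:removal} then has probability $\mu(A)$ under $Q$ and $\lambda(A^d)$ under $P$. Hence $\lambda(A^d)>0$.
\end{proof}

The two statements just used are proved in the next two subsections.

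\subsection{Relative independence in the limit coupling}

\begin{proof}[Proof of Theorem~\ref{thm:struct}]
\emph{Step 1.}\quad Call the given system $\bfX_0$, and let $(e_r)_{r\geq0}$ run periodically through $\E$. Having built $\bfX_r$, let $\bfX_{r+1}$ be the extension of it given by Proposition~\ref{prop:ext} with
\[e=e_r,\qquad J=[d]\setminus e_r,\qquad K=X_r,\qquad \varphi_{j,n}=\mathrm{id}.\]
Write $u_{j,r}:X_{r+1}\to X_r$ for the accompanying maps. Let $\bfX$ be the inverse limit of the systems $\bfX_r$. The symbols $\lambda$, $\Phi^e$ and $\Psi^e$ now refer to $\bfX$.

Fix $e\in\E$, and put $i:=\min e$ and $J:=[d]\setminus e$. Suppose that $e_r=e$. Since $(m_n^e)_n$ is a Reiter sequence, the limit in~\eqref{eq:ext} can also be evaluated by~\eqref{eq:lambda}. This gives
\begin{equation}\label{eq:level}
\int_{X^d}f'(x_i)\prod_{j\in J}\psi_j(x_j)\,\d\lambda=\int_X f'v_r\,\d\mu,\quad\text{where}\ v_r:=\prod_{j\in J}(\psi_j\circ u_{j,r}),
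\end{equation}
for all bounded $L_e$-invariant functions $f'$ on $X_r$ and all $\psi_j\in C(X_r)$. The function $v_r$ is bounded by $\prod_j\sup|\psi_j|$. It is $\Psi^e$-measurable, because $u_{j,r}$ is $L_{e\cup\{j\}}$-invariant.

\vspace{7pt}

\emph{Step 2.}\quad Each $a\in e^+$ contains both $i$ and an element of $J$. So, by~\eqref{eq:diag}, any $\Psi^e$-measurable function of $x_i$ agrees $\lambda$-a.e.\ with a function of $(x_j)_{j\in J}$. This proves~\eqref{eq:struct} when $f$ is $\Psi^e$-measurable. By subtraction, we may now assume that $\sfE_\mu(f\,|\,\Psi^e)=0$.

The functions $f_r:=\sfE(f\,|\,X_r)$ are bounded and $L_e$-invariant, and they tend to $f$ in $L^2(\mu)$. Fix $k\geq 0$ and $\psi_j\in C(X_k)$ for $j\in J$. For every $r\geq k$ with $e_r=e$, equation~\eqref{eq:level} and the orthogonality of $f$ to $v_r$ give
\[\int_{X^d}f_r(x_i)\prod_{j\in J}\psi_j(x_j)\,\d\lambda=\int_X(f_r-f)\,v_r\,\d\mu.\]
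Letting $r\to\infty$, we find that $f(x_i)$ is orthogonal to $\prod_{j\in J}\psi_j(x_j)$ in $L^2(\lambda)$. As $k$ and the $\psi_j$ vary, these products span a dense subspace of $C(X^J)$, by the Stone--Weierstrass Theorem. So the left-hand side of~\eqref{eq:struct} is zero, as required.
\end{proof}

\subsection{Removal by density points}

We use a standard fact about quantiles (see~\cite{Rus09}). Let $\zeta$ be a $[0,1]$-valued random variable with distribution function $D$, and let $W$ be uniform on $[0,1]$ and independent of $\zeta$. Put $D^{-1}(u):=\min\{t\in[0,1]\mid D(t)\geq u\}$. Then
\begin{equation}\label{eq:quantile}
U:=(1-W)D(\zeta-)+WD(\zeta)\ \ \text{is uniform, and}\ \ \zeta=D^{-1}(U)\ \text{a.s.}
\end{equation}
Indeed, we may realize $\zeta$ as $D^{-1}(U')$ with $U'$ uniform and independent of $W$. If $\zeta$ is not an atom of its law, then $U=U'$. Conditionally on $\zeta$ being a given atom $t$, both $U$ and $U'$ are uniform on $(D(t-),D(t))$, and $D^{-1}$ equals $t$ on that interval.

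\begin{proof}[Proof of Proposition~\ref{prop:removal}]
Under both $P$ and $Q$, adjoin independent uniform variables $(W_e)_{e\in\E}$ that are also independent of $\xi$. Fix a Borel version $D_e(\,\cdot\,|\,\xi_{e^+})$ of the conditional distribution function of $\xi_e$ given $\xi_{e^+}$ under $P$. Under both laws, define
\[U_e:=(1-W_e)\,D_e(\xi_e-\,|\,\xi_{e^+})+W_e\,D_e(\xi_e\,|\,\xi_{e^+}).\]
Also define a Borel map $q:[0,1]^\E\to[0,1]^\E$ by downward recursion on $|e|$:
\[q_e(u):=D_e^{-1}\big(u_e\,\big|\,q_{e^+}(u)\big).\]

\emph{Step 1: The law $P$.}\quad List $\E$ in order of non-increasing size. The predecessors of $e$ include all of $e^+$, and none of them is a subset of $e$. Condition on $(\xi_a,W_a)$ for all predecessors $a$ of $e$; this determines the corresponding $U_a$. By (ii), $\xi_e$ then has distribution function $D_e(\,\cdot\,|\,\xi_{e^+})$, and $W_e$ is still uniform and independent of $\xi_e$. So~\eqref{eq:quantile} shows that $U_e$ is uniform and independent of the earlier $U_a$, and that $\xi_e=D_e^{-1}(U_e\,|\,\xi_{e^+})$ a.s. Therefore, under $P$, the tuple $U$ is uniform on $[0,1]^\E$ and $\xi=q(U)$ a.s.

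\vspace{7pt}

\emph{Step 2: The law $Q$.}\quad If $e\in\up{i}$, then $e^+\subseteq\up{i}$. Hence $U_{\up{i}}$ is a function of $(\xi_{\up{i}},W_{\up{i}})$, and $q_{\up{i}}(u)$ is a function of $u_{\up{i}}$. Let $C_i\subseteq[0,1]^{\up{i}}$ be the pre-image of $B_i$ under the latter function. By (i), the pair $(\xi_{\up{i}},U_{\up{i}})$ has the same law under $Q$ as under $P$. So Step 1 shows that, under either law, $U_{\up{i}}$ is uniform on $[0,1]^{\up{i}}$ and
\[\xi_{\up{i}}\in B_i\quad\Longleftrightarrow\quad U_{\up{i}}\in C_i\qquad\text{a.s.}\]

\emph{Step 3: A common density point.}\quad By the Lebesgue Density Theorem, almost every point of $C_i$ is a density point of $C_i$. Since each $U_{\up{i}}$ is uniform under $Q$, and $Q(U_{\up{i}}\in C_i\ \text{for all}\ i)>0$, there is a point $u\in(0,1)^\E$ such that $u_{\up{i}}$ is a density point of $C_i$ for every $i$. In a small enough cube centred at $u$, each of the $d$ conditions $v_{\up{i}}\in C_i$ fails for a proportion less than $1/d$ of the points $v$. Hence
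\[P\big(\xi_{\up{i}}\in B_i\ \text{for all}\ i\big)=\Leb\big\{v\in[0,1]^\E \bigm| v_{\up{i}}\in C_i\ \text{for all}\ i\big\}>0.\qedhere\]
\end{proof}

This completes the proof of Theorem B.

\begin{rmk}
Replacing Step 3 by the finite hypergraph removal lemma gives a bound that is uniform in the group and the actions. Call a subset of $[0,1]^\E$ an \textbf{$i$-set} if it depends only on the coordinates in $\up{i}$ and is a union of cells of some regular grid. Applied to the hypergraph on $\E$ with edges $\up{1},\ldots,\up{d}$, \cite[Theorem 1.13]{Tao06} says the following. For every $\varepsilon>0$ there is $\delta=\delta(d,\varepsilon)>0$ such that, whenever $i$-sets $E_i$ satisfy $\Leb(\bigcap_iE_i)\leq\delta$, there are $i$-sets $E_i'$ with $\bigcap_iE_i'=\emptyset$ and $\Leb(E_i\setminus E_i')\leq\varepsilon$.

View the sets $C_i$ as cylinders in $[0,1]^\E$. In the proof of Theorem B they satisfy $\Leb(\bigcap_iC_i)=\lambda(A^d)$ and $Q(U\in\bigcap_iC_i)=\mu(A)$. Suppose that $\lambda(A^d)<\delta$. Approximating each $C_i$ closely by an $i$-set, we obtain $i$-sets $E_i'$ with empty intersection and $\Leb(C_i\setminus E_i')\leq2\varepsilon$. Then Step 2 gives
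\[\mu(A)\leq\sum_{i=1}^dQ(U\in C_i\setminus E_i')=\sum_{i=1}^d\Leb(C_i\setminus E_i')\leq 2d\varepsilon.\]
So the limit in Theorem B is at least $\delta\big(d,\mu(A)/(3d)\big)$. \fin
\end{rmk}

\end{document}
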